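# Landweber's kernel theorem without squaring the Dirac operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landweber proved that the kernel of Kostant's cubic Dirac operator for an equal rank pair of loop groups is a multiplet of irreducible representations. The known proofs express the square of the operator through Casimir operators. We give a proof that uses no square formula, no Casimir operator and no character formula. It rests on two formal identities and the representation theory of $\mathfrak{sl}_2$.

## 1. Introduction

Let $\mathfrak g$ be a compact semisimple Lie algebra, $\mathfrak h$ a reductive subalgebra of maximal rank, and $\mathfrak p=\mathfrak h^\perp$. Let $\mathcal H_\lambda$ and $\mathcal U_\mu$ be the irreducible positive energy projective representations of $L\mathfrak g$ and $L\mathfrak h$ with lowest weights $\lambda$ and $\mu$. Let $\mathcal S=\mathcal S^+\oplus\mathcal S^-$ be the spin module of $L\mathfrak p$, and $D_{L\mathfrak p}$ the cubic Dirac operator on $\mathcal H_\lambda\otimes\mathcal S$. Let $W$ be the affine Weyl group of $\mathfrak g$, and $\mathcal C\subset W$ the set of elements that map the fundamental alcove of $\mathfrak g$ into that of $\mathfrak h$.

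**Theorem** (Landweber [L]). *As a representation of $L\mathfrak h$,*
$$\ker D_{L\mathfrak p}\;\cong\;\bigoplus_{w\in\mathcal C}\mathcal U_{w(\lambda-\rho_{\mathfrak g})+\rho_{\mathfrak h}} .$$
*The summand indexed by $w$ lies in $\mathcal H_\lambda\otimes\mathcal S^+$ if the length $\ell(w)$ is even, and in $\mathcal H_\lambda\otimes\mathcal S^-$ if it is odd.*

### Earlier proofs

Multiplets were introduced in [GKRS], and the finite-dimensional theorem is Kostant's [K2]. The affine operator goes back to Kac–Todorov [KT] and Kazama–Suzuki [KS].

Landweber works with normal ordering in a completed Clifford algebra. He computes the squares of the Dirac operators of $L\mathfrak g$ and $L\mathfrak h$ in terms of affine Casimir operators, and finds that $D_{L\mathfrak p}^2$ acts on $\mathcal U_\mu$ by a multiple of
$$\|\lambda-\rho_{\mathfrak g}\|^2-\|\mu-\rho_{\mathfrak h}\|^2 .$$
A norm inequality for weights determines when this vanishes. The Weyl–Kac formula shows that each candidate occurs.

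Wassermann [W] uses the supersymmetry relations of the operator to prove the Weyl–Kac formula, so that formula need not be assumed. Kac, Möseneder Frajria and Papi [KMP] extend the theorem to twisted affine algebras, computing the square with vertex algebras. Meinrenken [M] extends it to symmetrizable Kac–Moody algebras, computing the square in a completed quantum Weil algebra. Schmidt and Wernli [SW] recently carried that method to color Lie algebras. Prudhon [P] gave another proof of the finite-dimensional square formula. Every proof of the theorem that I know passes through the square formula.

### What is new

We prove the theorem in its full generality without the square formula and without the norm inequality. Let $\mathfrak t\subset\mathfrak h$ be a Cartan subalgebra, and let $D$ be the Dirac operator of $L\mathfrak g/\mathfrak t$.

1. For each simple root, $D$ is a $2\times2$ block matrix whose off-diagonal entries generate an $\mathfrak{sl}_2$. This lets us reflect any weight vector of $\ker D$ down to the vacuum. Hence $\ker D$ has one basis vector for each $w\in W$.
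2. A vector of $\mathcal H_\lambda\otimes\mathcal S$ is killed by $D$ exactly when it is killed by $D_{L\mathfrak p}$ and by the lowering operators of $L\mathfrak h$. The theorem is then read off from that basis.

No completed algebra or normal ordering is needed, and semisimple $\mathfrak g$ needs no separate treatment. The outside input is listed in §2.2. As in the earlier proofs, positive energy representations are unitary. We do not obtain the square formula, which has other uses, and we do not treat the extensions in [KMP, M].

Several ingredients are borrowed. The reduction to simple roots is modelled on Demazure's proof of Bott's theorem [D]. Lemma 2 is the familiar splitting of a Dirac operator along a subalgebra [KS, L, HPR]. The vectors $v_w$ of §4 are those of Kostant [K1] and Garland–Lepowsky [GL]. Everything we use about them is proved below.

## 2. Notation

### 2.1. Roots and weights

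From now on $\mathfrak t\subset\mathfrak h\subset\mathfrak g$ and $\mathfrak p$ are complexified. Let $X\mapsto X^*$ be the antilinear map equal to $-1$ on the compact form. Let $(\,,)$ be any invariant symmetric bilinear form on $\mathfrak g$ with $(X,X^*)>0$ for $X\ne0$. On $L\mathfrak g=\mathfrak g[z,z^{-1}]$ put
$$(Xz^m,Yz^n)=\delta_{m+n,0}(X,Y),\qquad (Xz^m)^*=X^*z^{-m},\qquad \omega(a,b,c)=([a,b],c).$$
The form $\omega$ is alternating and invariant, and $\overline{\omega(a,b,c)}=\omega(c^*,b^*,a^*)$.

Let $\mathfrak k$ be $\mathfrak g$ or $\mathfrak h$. A *level* is an invariant symmetric bilinear form $\kappa$ on $\mathfrak k$. A representation of $L\mathfrak k$ of level $\kappa$ is a space graded by *energy*, with operators $\pi(Xz^m)$ that raise the energy by $m$ and satisfy
$$[\pi(Xz^m),\pi(Yz^n)]=\pi([X,Y]z^{m+n})+n\,\delta_{m+n,0}\,\kappa(X,Y).$$
This allows a separate central charge for each simple factor. Submodules are understood to be graded. A *weight* is a triple (energy, $\mathfrak t$-weight, level). Weights of $L\mathfrak g$ give weights of $L\mathfrak h$ by restricting the level.

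The *roots* are the nonzero weights of $L\mathfrak g$. The real roots have one-dimensional root spaces, and the imaginary roots have root spaces $\mathfrak tz^m$, $m\neq0$. Fix positive roots for $\mathfrak g$. A root of $L\mathfrak g$ is positive if it is one of these or has positive energy. This gives sets of roots $\Delta_\pm$ and a decomposition
$$L\mathfrak g=\mathfrak n_-\oplus\mathfrak t\oplus\mathfrak n_+ .$$
A nonempty sum of positive roots is never zero. For a subspace $\mathfrak q$ we write $\mathfrak q_\pm=\mathfrak q\cap\mathfrak n_\pm$.

Put $\rho_{\mathfrak k}=(0,\bar\rho_{\mathfrak k},-\frac12B_{\mathfrak k})$, where $\bar\rho_{\mathfrak k}$ is half the sum of the positive roots of $\mathfrak k$ and $B_{\mathfrak k}$ is its Killing form. Write $\rho=\rho_{\mathfrak g}$. The open fundamental alcove of $\mathfrak k$ consists of the weights $\nu$, at the level of $\lambda-\rho$, with $\nu(\beta^\vee)<0$ for all positive real roots $\beta$ of $L\mathfrak k$. These are the sign conventions of [L].

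### 2.2. Standard facts

We use the following basic facts [Kac, PS]. For semisimple $\mathfrak g$ they hold factor by factor.

**(F1)** The root spaces $L\mathfrak g_{-\alpha}$, for $\alpha$ simple, generate $\mathfrak n_-$. For simple $\alpha$ we have $\rho(\alpha^\vee)=1$. The sum of the positive root spaces other than $L\mathfrak g_\alpha$ is stable under $\operatorname{ad}L\mathfrak g_{\pm\alpha}$, and so is its image under $*$.

**(F2)** $W$ permutes the roots and acts simply transitively on the alcoves. The set $\Phi_w=\Delta_+\cap w\Delta_-$ consists of $\ell(w)$ real roots, with sum $\rho-w\rho$.

**(F3)** Let $(\mathcal H,\pi)$ be the space of finite energy vectors of $\mathcal H_\lambda$. It has an inner product with $\pi(x)^*=\pi(x^*)$. Its energy is bounded below and its energy spaces are finite-dimensional. It is a sum of finite-dimensional modules for the $\mathfrak{sl}_2$ of each simple root, so its set of weights is $W$-invariant. The vectors killed by $\mathfrak n_-$ form a line, of weight $\lambda$, and $\lambda-\rho$ lies in the open fundamental alcove.

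Let $\nu$ lie in the open fundamental alcove of $\mathfrak g$ and let $\beta$ be a positive real root. Then $(w\nu)(\beta^\vee)<0$ if and only if $w^{-1}\beta\in\Delta_+$. Therefore
$$\mathcal C=\{w\in W:\ \Phi_w\text{ contains no root of }L\mathfrak h\}.\tag{1}$$

### 2.3. The operators

All our operators act on the single space
$$M=\mathcal H\otimes\Lambda\mathfrak n_+ .$$
We grade $M$ by weights, giving $1\in\Lambda\mathfrak n_+$ the weight $-\rho$. The part of $M$ below any given energy is finite-dimensional.

For $x\in\mathfrak n_+$, let $\psi(x)$ be exterior multiplication by $x$. For $x\in\mathfrak n_-$, let $\psi(x)$ be contraction with $(x,\cdot)$. With the usual inner product on $\Lambda\mathfrak n_+$,
$$\psi(x)\psi(y)+\psi(y)\psi(x)=(x,y),\qquad \psi(x)^*=\psi(x^*).$$
Fix a $*$-stable basis of $\mathfrak n_-\oplus\mathfrak n_+$ consisting of root vectors, with $(a,b^*)=\delta_{ab}$. Put $\psi^a=\psi(a^*)$. A sum over $a\in\mathfrak q$ means a sum over the basis vectors lying in $\mathfrak q$.

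**Infinite sums.** Call a product of at most three operators $\pi(a)$, $\psi(a)$ *tame* if its factors pairwise commute or anticommute. A product of $\psi$'s is tame unless two factors have opposite weights. A tame monomial kills a vector as soon as one of its factors does.

Each $v\in M$ is killed by all $\pi(a)$ and $\psi(a)$ of sufficiently negative energy. So only finitely many tame monomials of a given weight act nontrivially on $v$. An infinite linear combination of tame monomials of one weight is thus a well-defined operator. It may be rearranged freely, and commutators with it may be taken term by term.

**Definitions.** Let $\mathfrak r\subset L\mathfrak g$ be a $*$-stable subalgebra that is the sum of $\mathfrak t$ and some entire root spaces. Let $\mathfrak q=\mathfrak r^\perp$ be the sum of the other root spaces, so that $[\mathfrak r,\mathfrak q]\subset\mathfrak q$. For a root vector $y\in\mathfrak r$ define
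$$
\begin{aligned}
D_{\mathfrak q}&=\sum_{a\in\mathfrak q}\pi(a)\psi^a-\frac16\sum_{a,b,c\in\mathfrak q}\omega(a,b,c)\,\psi^a\psi^b\psi^c,\\
\sigma_{\mathfrak q}(y)&=-\frac12\sum_{b,c\in\mathfrak q}\omega(y,b,c)\,\psi^b\psi^c=\frac12\sum_{b\in\mathfrak q}\psi([y,b])\,\psi^b,\\
J_{\mathfrak q}(y)&=\pi(y)+\sigma_{\mathfrak q}(y).
\end{aligned}
$$
All monomials with nonzero coefficient are tame. Indeed, no two of three roots with sum zero are opposite, and two roots with nonzero sum are not opposite.

These operators preserve the subspace
$$M_{\mathfrak q}=\mathcal H\otimes\Lambda\mathfrak q_+\subset M,$$
and $D_{\mathfrak q}$ preserves weights. Taking adjoints term by term gives
$$D_{\mathfrak q}^*=D_{\mathfrak q},\qquad J_{\mathfrak q}(y)^*=J_{\mathfrak q}(y^*).\tag{2}$$
The relation $[\psi^b\psi^c,\psi(x)]=(c^*,x)\psi^b-(b^*,x)\psi^c$ gives
$$[\sigma_{\mathfrak q}(y),\psi(x)]=\psi([y,x])\qquad(x\in\mathfrak q).\tag{3}$$
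For $x\in\mathfrak r_\pm$, the operator $\psi(x)$ anticommutes with $D_{\mathfrak q}$ and commutes with $J_{\mathfrak q}(y)$. For $x\in\mathfrak r_-$, it kills $M_{\mathfrak q}$.

**Two special cases.** When $\mathfrak r=\mathfrak t$ we write $D$ for $D_{\mathfrak q}$.

Since $\mathfrak h$ has maximal rank, we may also take $\mathfrak r=L\mathfrak h$ and $\mathfrak q=L\mathfrak p$. This gives the objects of the theorem. The spin module is $\mathcal S=\Lambda(L\mathfrak p)_+$, with even part $\mathcal S^+$, so $M_{L\mathfrak p}=\mathcal H\otimes\mathcal S$. Landweber's inner product is $-(\,,)$, his Clifford multiplication is $i\sqrt2\,\psi$, and his operator is the restriction of $-i\sqrt2\,D_{L\mathfrak p}$ to $M_{L\mathfrak p}$.

The action of $L\mathfrak h$ on $\mathcal S$ is the standard spin representation [KP, PS]. Root vectors act by $\sigma_{L\mathfrak p}$, and the vector $1$ has weight $\rho_{\mathfrak h}-\rho_{\mathfrak g}$. For completeness this is checked in the appendix. Thus
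$$\text{a vector of }M_{L\mathfrak p}\text{ of weight }\nu\text{ in }M\text{ has }L\mathfrak h\text{-weight }\nu+\rho_{\mathfrak h}.\tag{4}$$

It suffices to work with finite energy vectors. The operator preserves the finite-dimensional energy spaces, so its kernel in the Hilbert completion is the closure of its kernel in $M_{L\mathfrak p}$.

## 3. Two identities

**Lemma 1.** *$[J_{\mathfrak q}(y),D_{\mathfrak q}]=0$ for every root vector $y\in\mathfrak r$.*

*Proof.* Let $\beta$ be the weight of $y$. Neither $\beta$ nor $-\beta$ is a weight of $\mathfrak q$. So for $x\in\mathfrak q$ we have $[J_{\mathfrak q}(y),\pi(x)]=\pi([y,x])$, with no central term. By (3), we also have $[J_{\mathfrak q}(y),\psi(x)]=\psi([y,x])$.

Expand the commutator by the Leibniz rule. Each resulting cubic monomial has weight $\beta$. It is tame, because if two factors had opposite weights, the third would come from a vector of $\mathfrak q$ of weight $\beta$. We may therefore collect terms.

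Invariance of $(\,,)$ gives $\sum_{a\in\mathfrak q} a\otimes[y,a^*]=-\sum_{a\in\mathfrak q}[y,a]\otimes a^*$, a finite identity in each pair of root spaces. Hence the terms containing $\pi$ cancel, and the others add up to
$$\frac16\sum_{a,b,c\in\mathfrak q}\Big(\omega([y,a],b,c)+\omega(a,[y,b],c)+\omega(a,b,[y,c])\Big)\psi^a\psi^b\psi^c .$$
This is zero because $\omega$ is invariant. ∎

**Lemma 2.**
$$D=D_{\mathfrak q}+\sum_{a\in\mathfrak r}\psi^aJ_{\mathfrak q}(a)-\frac16\sum_{a,b,c\in\mathfrak r}\omega(a,b,c)\,\psi^a\psi^b\psi^c .$$

*Proof.* Sort the cubic terms of $D$ by the number of indices in $\mathfrak r$. Those with exactly two vanish, since $[\mathfrak r,\mathfrak r]\perp\mathfrak q$. Those with exactly one add up to $\sum_{a\in\mathfrak r}\psi^a\sigma_{\mathfrak q}(a)$, since that index can occupy three positions. The remaining terms match directly. ∎

## 4. The kernel of $D$

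Let $K=\ker D\subset M$, with weight spaces $K_\nu$. For $w\in W$, choose a nonzero $u_w\in\mathcal H$ of weight $w\lambda$ and put
$$v_w=u_w\otimes\bigwedge_{\beta\in\Phi_w}e_\beta ,$$
where $e_\beta$ is the basis vector of weight $\beta$. By (F2), $v_w$ has weight $w(\lambda-\rho)$. By (F2) and (F3), these weights are distinct.

**Proposition 3.** *The vectors $v_w$, $w\in W$, form a basis of $K$.*

*Proof.* **Step 1: $Dv_w=0$.** Let $x$ be a root vector of weight $\beta\in w\Delta_-$. Then $\pi(x)v_w=0$, because $w\lambda+\beta=w(\lambda+w^{-1}\beta)$ is not a weight of $\mathcal H$.

Also $\psi(x)v_w=0$. If $\beta$ is positive, then $\beta\in\Phi_w$ and $\psi(x)$ repeats a factor. If $\beta$ is negative, then $-\beta\notin\Phi_w$ and there is nothing to contract.

Every monomial of $D$ has weight zero, so the weights of its factors cannot all lie in $w\Delta_+$. One factor therefore kills $v_w$. The monomial is tame, so it kills $v_w$ too.

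**Step 2: one simple root.** Let $\alpha$ be a simple root, $e=e_\alpha$ and $f=e^*$. Take $\mathfrak r=\mathfrak t\oplus\mathbb Ce\oplus\mathbb Cf$, and put $E=J_{\mathfrak q}(e)$ and $F=J_{\mathfrak q}(f)$. The last sum in Lemma 2 vanishes, so
$$D=D_{\mathfrak q}+\psi(f)E+\psi(e)F.$$
Every $v\in M$ is uniquely $u+\psi(e)u'$ with $u,u'\in M_{\mathfrak q}$, and then
$$Dv=(D_{\mathfrak q}u+Eu')+\psi(e)\,(Fu-D_{\mathfrak q}u').$$
If $Dv=0$, then both brackets vanish, and Lemma 1 and (2) give
$$\|D_{\mathfrak q}u\|^2=-\langle D_{\mathfrak q}u,Eu'\rangle=-\langle Fu,D_{\mathfrak q}u'\rangle=-\|Fu\|^2 .$$
Both sides must be zero. Hence
$$Dv=0\iff D_{\mathfrak q}u=D_{\mathfrak q}u'=Fu=Eu'=0.\tag{5}$$

By (F1), $e$ and $f$ preserve $\mathfrak q_+$ and $\mathfrak q_-$. So for $y=e$ or $f$, each term $\psi([y,b])\psi^b$ of $\sigma_{\mathfrak q}(y)$ contains a contraction, and $\sigma_{\mathfrak q}(y)1=0$. By (3), $\sigma_{\mathfrak q}(y)$ acts on $\Lambda\mathfrak q_+$ as the derivation $\operatorname{ad}y$.

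Thus, up to a positive factor, $E$ and $F$ are the standard generators of the $\mathfrak{sl}_2$ of $\alpha$, acting on the ordinary tensor product $\mathcal H\otimes\Lambda\mathfrak q_+$. This is a sum of finite-dimensional $\mathfrak{sl}_2$-modules.

Now let $v\in K_\nu$ and $n=\nu(\alpha^\vee)$. The grading of $M$ is shifted by $-\rho$, and $\rho(\alpha^\vee)=1$. So $u$ and $u'$ have $\mathfrak{sl}_2$-weights $n+1$ and $n-1$. A nonzero vector killed by $F$ has weight $\le0$, and a nonzero vector killed by $E$ has weight $\ge0$. So (5) has two consequences.

**(a)** If $n\le0$, then $u'=0$. Thus $v\in M_{\mathfrak q}$ and $\psi(f)v=Fv=0$.

**(b)** If $n>0$, then $u=0$. If $v\neq0$, then $u'$ is a highest weight vector of weight $n-1$. So $F^{n-1}u'$ is nonzero and is killed by $F$. It is killed by $D_{\mathfrak q}$ by Lemma 1, so it lies in $K$ by (5). Its weight is $\nu-n\alpha=s_\alpha\nu$. Thus $v\mapsto F^{n-1}u'$ is an injection $K_\nu\hookrightarrow K_{s_\alpha\nu}$.

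**Step 3: the antidominant case.** Suppose that $0\ne v\in K_\nu$ and $\nu(\alpha^\vee)\le0$ for every simple $\alpha$. We show that $v$ is a multiple of $v_1$.

The algebra $\mathfrak n_-$ acts on $\mathcal H$ and on $\mathfrak n_+\cong L\mathfrak g/(\mathfrak t\oplus\mathfrak n_-)$. Let $\theta$ be the resulting action on $M$. For $y,y'\in\mathfrak n_-$ we have
$$[\theta(y),\psi(y')]=\psi([y,y']),$$
since both sides are odd derivations of $\Lambda\mathfrak n_+$ that send $x\in\mathfrak n_+$ to $([y,y'],x)$. Therefore
$$\{y\in\mathfrak n_-:\ \theta(y)v=\psi(y)v=0\}$$
is a Lie subalgebra. It contains the vector $f$ of each simple root, by (a) and because $\theta(f)=F$ on $M_{\mathfrak q}$. By (F1) it is all of $\mathfrak n_-$.

Since all contractions kill $v$, we have $v=u\otimes1$. Since $\theta(\mathfrak n_-)v=0$, we have $\pi(\mathfrak n_-)u=0$. By (F3), $v\in\mathbb Cv_1$ and $\nu=\lambda-\rho$.

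**Step 4: descent.** Suppose that $K_\nu\ne0$, and apply (b) as long as some simple coroot is positive on the current weight. Each application subtracts a positive multiple of a simple root. So no weight recurs and the energy never rises. Since $M$ has only finitely many weights of bounded energy, the process stops.

By Step 3 it stops at $K_{\lambda-\rho}=\mathbb Cv_1$. Hence $\nu=w(\lambda-\rho)$ for some $w\in W$, and $\dim K_\nu\le1$. By Step 1, $K_\nu=\mathbb Cv_w$. ∎

## 5. Proof of the theorem

Take $\mathfrak r=L\mathfrak h$ and $\mathfrak q=L\mathfrak p$. Let $N$ be the kernel of $D_{\mathfrak q}$ on $M_{\mathfrak q}=\mathcal H\otimes\mathcal S$. By Lemma 1 it is an $L\mathfrak h$-submodule, and by (2) it is unitary.

Let $v\in M_{\mathfrak q}$. Each monomial in the last sum of Lemma 2 is tame of weight zero. It therefore has a factor in $\psi(\mathfrak r_-)$ and kills $v$. Likewise $\psi^aJ_{\mathfrak q}(a)v=0$ for $a\in\mathfrak r_+$. So
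$$Dv=D_{\mathfrak q}v+\sum_{a\in\mathfrak r_-}a^*\wedge J_{\mathfrak q}(a)v .$$
The terms lie in the mutually orthogonal subspaces $M_{\mathfrak q}$ and $a^*\wedge M_{\mathfrak q}$, and exterior multiplication by $a^*$ is injective on $M_{\mathfrak q}$. Hence
$$\{v\in N:\ J_{\mathfrak q}(\mathfrak r_-)v=0\}=K\cap M_{\mathfrak q}=\bigoplus_{w\in\mathcal C}\mathbb Cv_w .\tag{6}$$
For the second equality, note that $K\cap M_{\mathfrak q}$ is graded by weights. By Proposition 3 it is spanned by those $v_w$ that lie in $M_{\mathfrak q}$, and by (1) these are the $v_w$ with $w\in\mathcal C$.

It remains to recall why a unitary module is determined by its lowest weight vectors. For $w\in\mathcal C$, let $N_w\subset N$ be the submodule generated by $v_w$. Its lowest weight space is $\mathbb Cv_w$. A proper submodule of $N_w$ is therefore orthogonal to $v_w$. By unitarity it is then orthogonal to all of $N_w$, so it is zero. Thus $N_w$ is irreducible, and by (4)
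$$N_w\cong\mathcal U_{w(\lambda-\rho_{\mathfrak g})+\rho_{\mathfrak h}} .$$

These modules are pairwise non-isomorphic, so their sum is direct. Its orthogonal complement in $N$ is a submodule. If it were nonzero, it would contain a nonzero vector killed by $\mathfrak r_-$, because there are only finitely many weights of bounded energy. That would contradict (6). The energy spaces are finite-dimensional, so
$$N=\bigoplus_{w\in\mathcal C}N_w .$$

Finally, $v_w$ has exterior degree $\ell(w)$, and $L\mathfrak h$ preserves the parity of the degree. This gives the statement about $\mathcal S^\pm$. ∎

**Corollary** (the homogeneous Weyl–Kac formula of [L]). *As virtual representations of $L\mathfrak h$,*
$$\mathcal H_\lambda\otimes\mathcal S^+-\mathcal H_\lambda\otimes\mathcal S^-=\sum_{w\in\mathcal C}(-1)^{\ell(w)}\,\mathcal U_{w(\lambda-\rho_{\mathfrak g})+\rho_{\mathfrak h}} .$$

*Proof.* The operator $D_{L\mathfrak p}$ is odd, symmetric and equivariant, and it preserves the finite-dimensional energy spaces. So it maps the even part of $N^\perp$ isomorphically onto the odd part. ∎

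The same cancellation applied to $D$, together with Proposition 3, gives the Weyl–Kac character formula itself.

## Appendix. The spin representation

We check the standard fact, needed to state the theorem, that $\mathcal S$ is a representation of $L\mathfrak h$ in which $1$ has weight $\rho_{\mathfrak h}-\rho_{\mathfrak g}$.

Let $\mathfrak q=L\mathfrak p$, $\sigma=\sigma_{\mathfrak q}$ and $\bar\rho_{\mathfrak p}=\bar\rho_{\mathfrak g}-\bar\rho_{\mathfrak h}$. For $y\in\mathfrak t$, let $\sigma(y)$ be the derivation $\operatorname{ad}y$ of $\mathcal S$ minus the scalar $\bar\rho_{\mathfrak p}(y)$. Then (3) holds for all $y\in L\mathfrak h$. We must show that $\sigma$ is a representation of level $\frac12(B_{\mathfrak g}-B_{\mathfrak h})$.

By (3), the operator $\gamma=[\sigma(y'),\sigma(y)]-\sigma([y',y])$ commutes with $\psi(\mathfrak q)$. So $\gamma1$ is killed by all contractions, and $\gamma$ is a scalar. For weight vectors $y,y'$ it can be nonzero only if their weights are opposite roots.

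So let $y=Yz^m$ be a positive root vector, and let $y'=Y'z^{-m}$ have the opposite weight. Let $P$ be the projection of $\mathfrak q$ onto $\mathfrak q_+$ along $\mathfrak q_-$. Then
$$\sigma(y')1=0,\qquad \sigma(y)1=\frac12\sum_{b\in\mathfrak q_-}\psi(P[y,b])\,\psi^b1 .$$
Write $y,y',Y,Y'$ also for their adjoint actions. By (3), and since $PyP=yP$,
$$\langle[\sigma(y'),\sigma(y)]1,1\rangle=\tfrac12\operatorname{tr}_{\mathfrak q}\big(y'Py(1-P)\big)=\tfrac12\operatorname{tr}_{\mathfrak q}\big(y'Py-y'yP\big).$$
On $\mathfrak pz^k$, the projection $P$ is $1$ for $k>0$ and $0$ for $k<0$. For $k=0$ it is the projection $P_0$ onto $\mathfrak p_+$. Only the spaces with $-m\le k\le0$ contribute, and the right side equals
$$\tfrac12\operatorname{tr}_{\mathfrak p}\big(Y'(m+P_0)Y-Y'YP_0\big)=\tfrac m2\operatorname{tr}_{\mathfrak p}(Y'Y)-\bar\rho_{\mathfrak p}([Y',Y]).$$
Since $\sigma([y',y])1=-\bar\rho_{\mathfrak p}([Y',Y])\,1$, we get $\gamma=\frac m2(B_{\mathfrak g}-B_{\mathfrak h})(Y',Y)$, as required.
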